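\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hn}{\widehat{n}}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
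\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spin(7)-instantons with compact gauge group]{Invariant Spin(7)-instantons with arbitrary compact gauge group over Aloff--Wallach orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\SU(3)$-invariant $\Spin(7)$-instantons with arbitrary compact connected gauge group on the complete $\Spin(7)$-spaces with Aloff--Wallach principal orbits. For ALC metrics we determine the moduli space on every equivariant bundle, outside a set of masses of codimension two, in terms of a Slodowy slice and the mass. On a large class of bundles no mass is excluded and the AC metrics are covered too. For $\SO(3)$ the classification is complete. It proves the conjecture of Chi and Sol\'e-Farr\'e for the singular orbit $S^5$, and it exhibits a closed disc of instantons on the Calabi metric.
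\end{abstract}
\maketitle

\section{Introduction}

A connection on a $\Spin(7)$-manifold $(M,\Phi)$ is an instanton if its curvature satisfies $*F=-\Phi\wedge F$. Donaldson--Thomas \cite{DT98} and Donaldson--Segal \cite{DS11} proposed to count such connections. Symmetric non-compact spaces are test cases for this programme, since there one can hope to compute a moduli space. Clarke \cite{Cla14} found examples on the Bryant--Salamon manifolds. Lotay--Oliveira \cite{LO18} and Stein--Turner \cite{ST25} classified invariant instantons on asymptotically locally conical (ALC) $G_2$-manifolds, and Alonso--Madnick--Windes \cite{AMW25} treated the Calabi metric on $T^*\C P^2$. These classifications concern gauge groups of rank one.

The closest work to ours is that of Chi and Sol\'e-Farr\'e \cite{CS26}. They consider the spaces $M^i_{k,l}$ with principal orbit $N_{k,l}=\SU(3)/\U(1)_{k,l}$. Each carries a family of ALC metrics ending at an asymptotically conical (AC) one \cite{Rei11,Leh22,Chi22,Chi25}. Their main theorem \cite[Thm.~1]{CS26} describes the invariant $\SO(3)$-instantons when the singular orbit is $\C P^2$, by means of invariant regions in a phase plane. On $M^0_{1,0}$, whose singular orbit is $S^5$, they construct local solutions and leave global existence as a conjecture \cite[Conj.~7]{CS26}.

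We treat all the spaces $M^i_{k,l}$ and all compact connected gauge groups together. In higher rank the equations contain a cubic potential, studied on cylinders in \cite{HILP11}. We show that this potential is monotone, and deduce that two of the three off-diagonal components of the connection usually vanish. This is in the spirit of Lewis's energy argument \cite{Lew98} and of the decoupled octonionic Nahm equations of He \cite{He20}. What remains is a damped Nahm system. We solve it with Donaldson's convexity argument \cite{Don84} and with the slice normal form at a pole due to Kronheimer \cite{Kro90} and Bielawski \cite{Bie97}. Those two ideas were used for instantons on cones in \cite{Spe15,GS17}, and a parametrisation by mass appears for $G_2$-monopoles in \cite{Oli14}.

\subsection{Main results}
Fix $M=M^i_{k,l}$. Let $(n_1,n_2,n_3)$ be the triple $(-k-l,l,k)$, cyclically permuted and multiplied by a sign so that $n_1=-|i|$. Put $\hn_j=n_{j-1}-n_{j+1}$, with indices modulo $3$. Let $t$ be the distance from the singular orbit and $f(t)$ the coefficient of the circle direction in the metric. In the ALC case $f\to\ell<\infty$, and we set $\kappa=3|i|/\ell^2$. In the AC case we set $\kappa=0$.

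Let $G\subset\U(n)$ be compact and connected. An equivariant $G$-bundle $P_\rho\to M$ is given by an integral element $\Lambda\in\ii\fg$ and a possibly zero $\mathfrak{sl}_2$-triple $(\se,\sh,\se^*)$ with $[\Lambda,\se]=\hn_1\se$. When $M$ is an orbifold we allow orbibundles. Let $K\subset G$ be the centraliser of $\Lambda$, let $K_\rho\subset K$ be the centraliser of the triple, and put
\[
\fv_j=\{v\in\fg_\C:[\Lambda,v]=\hn_jv\}.
\]
An invariant connection is a curve $(\xi,\Psi_1,\Psi_2,\Psi_3)(t)$ in $\ii\fk\oplus\fv_1\oplus\fv_2\oplus\fv_3$.

By an \emph{instanton} we mean an invariant $\Spin(7)$-instanton that is smooth on all of $M$. It is \emph{bounded} if its curve is bounded, and \emph{normal} if $\Psi_2=\Psi_3=0$. Its \emph{mass} is $\lim_{t\to\infty}\xi/f^2$. Moduli spaces are taken modulo invariant gauge transformations and carry the $C^\infty_{\rm loc}(M)$ topology. Our algebraic models are
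\begin{align*}
\mathcal S&=\{v\in\fv_1: v\text{ is nilpotent and }[\se^*,v-\se]=0\},\\
\mathcal D_\kappa&=\Big\{(v,\eta)\in\mathcal S\times\ii\fk: v\in\bigoplus_{\nu\ge\kappa}\ker(\ad\eta-\nu)\Big\}.
\end{align*}
Nilpotency is automatic when $\hn_1\ne0$.

On an ALC space, call $\eta\in\ii\fk$ \emph{resonant} if there are $v_j\in\fv_j$ with $[\eta,v_j]=-3n_j\ell^{-2}v_j$ and $\tr(v_1[v_2,v_3])\neq0$. In a Cartan subalgebra containing $\Lambda$ and $\eta$, this requires three roots with sum zero to take the values $\hn_j$ on $\Lambda$ and $-3n_j\ell^{-2}$ on $\eta$. Two of these roots are independent, because $n_1\hn_2\neq n_2\hn_1$. So the resonant elements form a finite union of affine subspaces of codimension two, and there are none if $G$ has rank one.

\begin{introtheorem}\label{thm:ALC}
Let $P_\rho$ be any equivariant $G$-bundle over any $M^i_{k,l}$ with an ALC metric.
\begin{enumerate}[label=(\roman*)]
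\item Every bounded instanton has a mass. If the principal orbit is not $N_{1,1}$, every instanton is bounded.
\item A bounded instanton with non-resonant mass is normal. If $[\se,\fv_2]=0$, every instanton is normal.
\item The moduli space of bounded normal instantons is homeomorphic to $\mathcal D_\kappa/K_\rho$. The instanton labelled by $(v,\eta)$ has mass $K$-conjugate to $\eta$.
\item Let $v\neq0$, and let $\nu\geq\kappa$ be the least eigenvalue of $\ad\eta$ occurring in $v$. If $\nu>\kappa$, the instanton converges exponentially to the abelian solution with the same mass. If $\nu=\kappa$, then $|\Psi_1|=t^{-2+o(1)}$.
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}\label{thm:AC}
For an AC metric, the moduli space of bounded normal instantons on $P_\rho$ is homeomorphic to $\mathcal S/K_\rho$. If $[\se,\fv_2]=0$, every instanton is normal.

If ALC metrics converge to the AC metric and their data $(v_n,\eta_n)$ converge to $(v,0)$, the corresponding instantons converge in $C^\infty_{\rm loc}(M)$ to the instanton labelled by $v$. Every bounded normal instanton is such a limit.
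\end{introtheorem}

The condition $[\se,\fv_2]=0$ holds, for instance, whenever $\se=0$. It also holds on $M^0_{1,0}$ whenever $\ad\sh$ has even eigenvalues. Some hypothesis is needed for normality, since the Levi-Civita connection is never normal (Remark \ref{rmk:sharp}). We do not classify the non-normal instantons for groups of higher rank.

On $M^0_{1,0}$, let $\gamma^0_\mu$, $\mu\in(0,\mu^*]$, be Lehmann's metrics \cite{Leh22}; the last one is AC. Let $\Omega(\lambda)$, $\lambda\in\R$, be the local solutions on the $\SO(3)$-bundle $Q_2$ constructed in \cite[\S8]{CS26}. The next theorem proves \cite[Conj.~7]{CS26}.

\begin{introtheorem}\label{thm:S5}
There is a continuous function $\mu\mapsto\lambda^*_\mu$ on $(0,\mu^*]$ such that $\Omega(\lambda)$ extends over $(M^0_{1,0},\gamma^0_\mu)$ if and only if $\lambda\le\lambda^*_\mu$. The mass is a homeomorphism from $(-\infty,\lambda^*_\mu]$ onto a closed half-line. For $\mu<\mu^*$ all these instantons are bounded. For $\mu=\mu^*$ the only bounded one is $\Omega(\lambda^*_{\mu^*})$.
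\end{introtheorem}

For $\SO(3)$ we obtain a complete list. As in \cite{CS26}, $Q_{\widehat i}$ is the bundle with $\se\ne0$. For $i\neq0$, $P_{\widehat i}$ is the bundle with the same $\Lambda$ and $\se=0$; as an orbibundle it always exists.

\begin{introtheorem}\label{thm:SO3}
For the metrics of \cite{Leh22,Chi22,Chi25} on any $M^i_{k,l}$, irreducible bounded $\SO(3)$-instantons exist only on $Q_{\widehat i}$ and $P_{\widehat i}$. Their moduli spaces are
\[
\begin{array}{c|c|c}
 & Q_{\widehat i} & P_{\widehat i}\\ \hline
\text{ALC} & [\kappa,\infty) & (0,\infty)\times[\kappa,\infty)\\
\text{AC} & \text{a point} & (0,\infty)
\end{array}
\]
with one exception. For the Calabi metric on $M^1_{1,1}=T^*\C P^2$, the moduli space on $Q_3$ is a closed two-dimensional disc.
\end{introtheorem}

The exception corrects a statement in \cite[\S4.1]{CS26}; see Remark \ref{rmk:correction}.

\section{Basic Setup}

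Put $\Delta=\frac12\sum n_j^2$. Then
\begin{equation}\label{eq:ids}
\hn_1^2+3n_1^2=4\Delta,\qquad \hn_1\hn_j+3n_1n_j=-2\Delta\quad(j=2,3).
\end{equation}
Write the Maurer--Cartan form of $\SU(3)$ as
\[
\Sigma=\begin{pmatrix}0&\omega_1&-\bar\omega_2\\-\bar\omega_1&0&\omega_3\\ \omega_2&-\bar\omega_3&0\end{pmatrix}
+\ii\diag(\hn_3,\hn_2,\hn_1)e_7+\ii\diag(n_3,n_2,n_1)e_8 .
\]
The principal isotropy group $\U(1)$ is generated by the vector dual to $e_8$. With $\Omega_j=\frac\ii2\omega_j\wedge\bar\omega_j$, the structure equations are
\begin{equation}\label{eq:MC}
\begin{gathered}
d\omega_j=\ii(3n_je_7-\hn_je_8)\wedge\omega_j-\bar\omega_{j+1}\wedge\bar\omega_{j+2},\\
de_7=\tfrac1\Delta\textstyle\sum n_j\Omega_j,\qquad de_8=-\tfrac1\Delta\sum\hn_j\Omega_j .
\end{gathered}
\end{equation}
For $(n_1,n_2,n_3)=(-k-l,l,k)$ these are the equations of \cite[\S2]{CS26}. They are unchanged by cyclic permutations, and by reversing the signs of all $n_j$, $e_7$ and $e_8$. This allows our normalisation $n_1\le0$, for which $f>0$. On $M^0_{1,0}$ the triple is $(0,-1,1)$.

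\subsection{Complete \texorpdfstring{$\Spin(7)$}{Spin(7)}-metrics}
Take the unitary coframe $\theta_0=dt+\ii fe_7$, $\theta_j=a_j\omega_j$, with Hermitian form $\varpi$, and let $\Phi=\frac12\varpi^2-\operatorname{Re}(\theta_0\wedge\theta_1\wedge\theta_2\wedge\theta_3)$. Put $\epsilon_j=2a_j^2/(a_1a_2a_3)$. By \cite{Rei11} or \cite[\S2]{CS26}, $\Phi$ is closed exactly when
\begin{equation}\label{eq:metric}
\frac{\dot a_j}{a_j}=\frac{\epsilon_{j+1}+\epsilon_{j+2}-\epsilon_j}2+\frac{n_jf}{2\Delta a_j^2},\qquad
\frac{\dot f}f=-\frac f{2\Delta}\sum_j\frac{n_j}{a_j^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:eps}
\textstyle\sum\epsilon_j=2\,\partial_t\log(a_1a_2a_3f),\qquad \epsilon_{j+1}\epsilon_{j+2}=4/a_j^2 .
\end{equation}

We have $M=\SU(3)\times_\Gamma\mathbb V$, where $\SU(2)$ denotes the upper left block and:
\begin{itemize}
\item if $n_1<0$, then $\Gamma=\SU(2)\rtimes\U(1)$, a finite cover of $\U(2)$, and $\mathbb V=\R^4$; here $a_1=t+O(t^3)$ and $f=2\Delta t/|n_1|+O(t^3)$;
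\item if $n_1=0$, then $\Gamma=\SU(2)$ and $\mathbb V=\R^3$; here $a_1=2t+O(t^3)$ and $f=\mu+O(t^2)$ with $\mu>0$.
\end{itemize}
In both cases $a_2(0)=a_3(0)>0$.

Our radial variable is $x=\int_0^t2f\,dt$. A dot denotes $d/dt$ and a prime denotes $d/dx$. As $t\to0$,
\begin{equation}\label{eq:near0}
a_1f=x(1+O(t^2)),\qquad t=O(x^{1/2}),\qquad
\frac x{f^2}=\begin{cases}-\frac{n_1}{2\Delta}+O(t^2)&n_1<0,\\ O(t)&n_1=0.\end{cases}
\end{equation}

A complete solution is \emph{ALC} if $a_j/t\to1$ and $f\to\ell\in(0,\infty)$. It is \emph{AC} if $a_j/t$ and $f/t$ have positive limits, and then we put $\ell=\infty$. All metrics below are of one of these two kinds, and convergence of metrics means convergence of $\Phi$ in $C^\infty_{\rm loc}(M)$. The known families solve singular initial value problems that depend smoothly on the parameter, so they are continuous in this sense.

The metric will enter our problem through the functions
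\begin{gather*}
R=\int_t^\infty\frac1{\Delta f}\sum_j\frac{\hn_j}{a_j^2}\,dt,\qquad
\gamma=\frac{3n_1}{f^2}-\hn_1R+\frac{\epsilon_1+\partial_t\log(a_1f)}f,\\
q=\exp\Big(-\int_0^x\gamma\,dx\Big).
\end{gather*}

\begin{lemma}\label{lem:metric}
\begin{enumerate}[label=(\roman*)]
\item As $t\to0$, $xR=\hn_1/(2\Delta)+O(t)$ and $\gamma=O(x^{-1/2})$.
\item We have $|R|\le C/x$, and $\int_{x_1}^{x_2}|\gamma+\kappa|\,dx\le C+C\log(x_2/x_1)$ for $0<x_1<x_2$. Hence $|\log q-\kappa x|\le C+C\log x$ for $x\ge1$.
\item For an ALC metric, $q=x^{-6+o(1)}e^{\kappa x}$ as $x\to\infty$.
\item Along a convergent sequence of metrics the constants in (i) and (ii) are uniform, and $\kappa$, $R$ and $q$ converge to those of the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:near0}, which gives $x\gamma=2-(3n_1^2+\hn_1^2)/(2\Delta)+O(t)$, and from \eqref{eq:ids}.

For (ii), let $L$ be the shape operator of the orbits. The metric is Ricci-flat, so $\partial_t\tr L=-|L|^2\le-(\tr L)^2/7$ on $(0,\infty)$. Hence $0\le\tr L\le7/t$, and
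\[
\int_t^\infty|L|^2dt\le 7/t,\qquad\int_t^{2t}|L|\,dt\le\sqrt7 .
\]
By \eqref{eq:eps}, $\epsilon_j$ and $1/a_j$ are at most $C|L|$. The function $f^2$ is the squared length of a Killing field, so it is subharmonic by Bochner's formula. Therefore $f$ is non-decreasing, $x\le2tf$, and $t_2/t_1\le x_2/x_1$. It follows that
\[
\int_t^\infty\frac{dt}{fa_j^2}\le\frac C{tf}\le \frac Cx .
\]
Since $\partial_tf^{-2}=\frac1{\Delta f}\sum n_ja_j^{-2}$, both $|R|$ and $|f^{-2}-\ell^{-2}|$ are at most $C/x$. The last term of $\gamma$ contributes at most $C\int_{t_1}^{t_2}|L|\,dt$ to the integral. This proves (ii), with constants depending only on the $n_j$. These uniform tail bounds also give (iv).

In the ALC case $R$ and $f^{-2}-\ell^{-2}$ are $o(1/t)$, because $\sum n_j=\sum\hn_j=0$. So $\gamma+\kappa\sim3/(\ell t)\sim6/x$, which gives (iii).
\end{proof}

\subsection{Principal bundles and connections}
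On $\fg_\C\subset\mathfrak{gl}(n,\C)$ we use the inner product $\langle v,w\rangle=\operatorname{Re}\tr(vw^*)$. Every equivariant bundle over $M$ is pulled back from the singular orbit, so it is determined by a homomorphism $\rho:\Gamma\to G$. We write $\ii\Lambda$ for the image of the generator of $\U(1)$, and $\se\in\fv_1$ for the image of the elementary matrix $E_{12}$. Then $\sh=[\se,\se^*]$ and $[\sh,\se]=2\se$. If $n_1=0$, then $\Lambda=\sh$.

Radial parallel transport puts a smooth invariant connection in temporal gauge, and the residual gauge group is $K_\rho$. By Wang's theorem \cite{Wan58}, the connection is then
\[
A=\ii(\xi e_7+\Lambda e_8)+\sum_j(\Psi_j\omega_j-\Psi_j^*\bar\omega_j),\qquad\xi(t)\in\ii\fk,\quad\Psi_j(t)\in\fv_j .
\]
The canonical connection of the singular orbit pulls back to a smooth connection $A_0$. It has $\Psi_1=\se$, $\Psi_2=\Psi_3=0$ and $\xi=\xi_0$, where
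\begin{equation}\label{eq:xi0}
\hn_1\Lambda-n_1\xi_0=2\Delta\sh,\qquad\text{and $\xi_0=0$ if $n_1=0$.}
\end{equation}

\begin{proposition}
Put $B_j=[\Psi_{j+1},\Psi_{j+2}]$. The instanton equations are
\begin{align}
\partial_t\Big(\frac\xi{f^2}\Big)&=\frac1f\sum_j\frac1{a_j^2}\Big(\frac{\hn_j}\Delta\Lambda-2[\Psi_j,\Psi_j^*]\Big),\label{eq:xi}\\
\dot\Psi_j&=-\frac1f(3n_j+\ad\xi)\Psi_j-\epsilon_j(\Psi_j+B_j^*).\label{eq:Psi}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:MC}, up to multiples of $\omega_j\wedge\bar\omega_{j'}$ with $j\ne j'$, the curvature is
\begin{align*}
F&=\ii\dot\xi\,dt\wedge e_7+\ii\sum_j\Big(\frac{n_j\xi-\hn_j\Lambda}\Delta+2[\Psi_j,\Psi_j^*]\Big)\Omega_j+F_0-F_0^*,\\
F_0&=\sum_j\big(\dot\Psi_j\,dt+\ii(3n_j+\ad\xi)\Psi_j\,e_7\big)\wedge\omega_j-\sum_j(\Psi_j+B_j^*)\,\bar\omega_{j+1}\wedge\bar\omega_{j+2}.
\end{align*}
The instanton condition says that $F$ is orthogonal to $\varpi$, and that $\theta_0\wedge\theta_j$ and $\bar\theta_{j+1}\wedge\bar\theta_{j+2}$ have equal coefficients in $F$. Together with \eqref{eq:metric}, the first condition gives \eqref{eq:xi}. The second gives \eqref{eq:Psi}.
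\end{proof}

\section{\texorpdfstring{$G$}{G}-connections -- Local behaviour}

Put $y=x(\xi-\xi_0)/f^2$, $\phi=\Psi_1-\se$ and $U=(y,\phi)$. Near the singular orbit, $|A-A_0|$ is comparable to $|U|/t+|\Psi_2|+|\Psi_3|$. So a smooth connection has $U=O(t)$ and bounded $\Psi_j$. From \eqref{eq:ids}, \eqref{eq:near0} and \eqref{eq:xi0},
\begin{equation}\label{eq:indicial}
\frac x{f^2}(3n_j+\ad\xi_0)\Big|_{\fv_j}=\begin{cases}\ad\sh-2+O(t^2)&j=1,\\ \ad\sh+1+O(t)&j=2,3.\end{cases}
\end{equation}
(When $n_1=0$, the operator $\ad\sh$ equals $2$ on $\fv_1$ and $-1$ on $\fv_2$ and $\fv_3$.)

\begin{proposition}\label{prop:normal}
An instanton is normal if $[\se,\fv_2]=0$, or if $B_2\equiv B_3\equiv0$.
\end{proposition}

\begin{proof}
The conditions $[\se,\fv_2]=0$ and $[\se,\fv_3]=0$ are equivalent, since each says that $\tr(\se[\fv_2,\fv_3])=0$. Let $w=|\Psi_2|^2+|\Psi_3|^2$. As $\Psi_1\to\se$, under either hypothesis $B_j$ and $[\se,\Psi_j]$ are $o(\sqrt w)$ for $j=2,3$. For these $j$ we have $x\epsilon_j/(2f)\to1$, so \eqref{eq:Psi} and \eqref{eq:indicial} give
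\[
x\Psi_j'=-\tfrac12(3+\ad\sh)\Psi_j+o(\sqrt w).
\]
Now $\langle[\sh,\Psi_j],\Psi_j\rangle=|[\se^*,\Psi_j]|^2-|[\se,\Psi_j]|^2\ge-o(w)$. Hence $xw'\le-w$ for small $x$. So $xw$ is non-increasing there and tends to $0$ as $x\to0$, which forces $w=0$ near $0$. The equations for $(\Psi_2,\Psi_3)$ are linear and homogeneous in these variables, so $w\equiv0$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $A=A_0+\alpha_0+\alpha_1$ be an invariant solution in temporal gauge on the principal part. Suppose that $\alpha_0$ is pulled back from the singular orbit, and that $|\alpha_1|+t|\nabla_{\partial_t}\alpha_1|\le Ct^{3/4}$ near it. Then $A$ is smooth. Its derivatives near the singular orbit are bounded in terms of $C$, $|\alpha_0|$ and the metric.
\end{lemma}

\begin{proof}
By invariance, the derivatives of $\alpha_1$ along the orbits are $O(|\alpha_1|/t)$. So $\nabla\alpha_1=O(t^{-1/4})$. The singular orbit has codimension at least $3$, hence $A\in W^{1,9}_{\rm loc}$ in orbifold charts.

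On small balls, Uhlenbeck's theorem \cite{Uhl82,Weh04} gives a gauge transformation $g\in W^{2,9}\subset C^1$ such that $g^*A$ is in Coulomb gauge, with a $W^{1,9}$ bound. In this gauge the instanton equation is elliptic, so $g^*A$ is smooth.

Both $A$ and $g^*A$ restrict smoothly to the singular orbit, so $g$ is smooth along it. Along normal geodesics $A$ agrees with $A_0$. Thus $g$ is obtained from its restriction by radial parallel transport for the two smooth connections $A_0$ and $g^*A$. Hence $g$ and $A$ are smooth. Each step comes with the stated bounds.
\end{proof}

For a normal connection, set
\[
Y=\xi/f^2+R\Lambda,\qquad X=\Psi_1/(a_1f).
\]
Equations \eqref{eq:xi} and \eqref{eq:Psi} become the damped Nahm system
\begin{equation}\label{eq:Nahm}
Y'=-[X,X^*],\qquad 2X'=-\gamma X-[Y,X].
\end{equation}

\begin{proposition}\label{prop:pole}
Normal instantons in temporal gauge correspond bijectively to the solutions of \eqref{eq:Nahm} on $(0,\infty)$ such that
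\begin{equation}\label{eq:pole}
xY=\sh+O(x^{1/2}),\qquad xX=\se+O(x^{1/2})\qquad(x\to0).
\end{equation}
The derivatives of $A$ near the singular orbit are bounded in terms of the constants in \eqref{eq:pole} and the metric.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:metric}(i), \eqref{eq:near0} and \eqref{eq:xi0}, we have $xY=\sh+y+O(t)$ and $xX=(1+O(t^2))(\se+\phi)$. So \eqref{eq:pole} is equivalent to $U=O(x^{1/2})$, which holds for a smooth connection.

Conversely, let $U=O(x^{1/2})$. By \eqref{eq:xi0} and \eqref{eq:indicial} the equations read
\begin{gather*}
xU'=\mathcal LU+O(|U|^2+t^2),\\
\mathcal L(y,\phi)=\big(y-[\phi,\se^*]-[\se,\phi^*],\ \phi-\tfrac12[\sh,\phi]-\tfrac12[y,\se]\big).
\end{gather*}
Write $\se=S_1+\ii S_2$ and $\sh=2S_3$ with $S_b$ Hermitian. Decompose $(y,\phi)$ in the same way, as an element of $\ii\fg\otimes\R^3$. Then $\mathcal L$ is the restriction of $1+\sum_b\ad S_b\otimes J_b$, where the $J_b$ are the spin one matrices. It is therefore diagonalisable. On a summand of $\fg_\C$ of spin $s$, its eigenvalues lie among $s+1$, $0$ and $-s$.

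No eigenvalue lies in $(0,1)$ and the error term is $O(x)$, so variation of constants gives $U=O(x^{7/8})$. If $n_1<0$, this says $U=O(t^{7/4})$, and the same bound holds for $t\dot U$. Lemma \ref{lem:reg} applies with $\alpha_0=0$.

If $n_1=0$, then $x\asymp t$ and the error term is now $O(x^{7/4})$. Only integer spins meet $\ii\fk\oplus\fv_1$. So the only eigenvalue in $(0,2)$ is $1$, and its eigenvectors are $(y_1,0)$ with $y_1\in\ii\fk_\rho$. Thus $U=x(y_1,0)+O(x^{7/4})$, with the corresponding estimate for $xU'$. Lemma \ref{lem:reg} applies with $\alpha_0=\ii\mu^2y_1e_7$, which is pulled back from $S^5$.
\end{proof}

The next statement is a graded version of Kronheimer's normal form \cite{Kro90}.

\begin{proposition}\label{prop:slice}
Let $(Y,X)$ solve \eqref{eq:Nahm} and \eqref{eq:pole}. There is a unique pair $(g,v)$, with $g:(0,\infty)\to K^\C$ and $v\in\fv_1$, such that
\[
g'=-\tfrac12Yg,\qquad X=\sqrt q\,\Ad_gv,\qquad \lim_{x\to0}g\,x^{\sh/2}=1,\qquad[\se^*,v-\se]=0 .
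\]
The norm $|v|$ is bounded in terms of the constants in \eqref{eq:pole} and Lemma \ref{lem:metric}.
\end{proposition}

\begin{proof}
Try $g=e^{\chi}x^{-\sh/2}$ with $\chi\in\fk_\C$. The first equation becomes $x\chi'=-\frac12[\sh,\chi]+F(x,\chi)$, where $F$ and $\partial_\chi F$ are $O(x^{1/2})$ for small $\chi$. Since $\frac14$ is not an eigenvalue of $-\frac12\ad\sh$, the contraction principle in the norm $\sup x^{-1/4}|\chi|$ gives a solution near $0$ with $\chi\to0$.

By \eqref{eq:Nahm}, $v_0=q^{-1/2}\Ad_g^{-1}X$ is constant. Since $xX\to\se$, the difference $v_0-\se$ has only $\sh$-weights less than $2$. The other solutions $g$ with the required limit are the $gn$ with $n\in K_-$, where $K_-\subset K^\C$ is the unipotent subgroup of negative $\sh$-weights.

For $d<0$, $\ad\se$ maps the weight $d$ part of $\fk_\C$ injectively into the weight $d+2$ part of $\fv_1$. The orthogonal complement of the image is the kernel of $\ad\se^*$. Solving successively for $d=-1,-2,\dots$, we find a unique $n\in K_-$ such that $v=\Ad_n^{-1}v_0$ satisfies $[\se^*,v-\se]=0$. It depends polynomially on $v_0$, which gives the bound.
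\end{proof}

\section{\texorpdfstring{$G$}{G}-connections -- Long time existence}

We call a normal instanton \emph{nilpotent} if $\Psi_1$ is nilpotent, or equivalently if $v\in\mathcal S$. A normal nilpotent matrix is zero, so by compactness
\begin{equation}\label{eq:nilp}
|[w,w^*]|\ge c|w|^2\qquad\text{for all nilpotent }w .
\end{equation}
We shall use the classical Keller--Osserman estimate in the following form.

\begin{lemma}\label{lem:KO}
If $w\ge0$ satisfies $d^2w/ds^2\ge cw^2-C_0T^{-2}w$ on $[T/2,3T/2]$, then $w(T)\le C/(cT^2)$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $\bar w=C_1c^{-1}T^2\big(T^2/4-(s-T)^2\big)^{-2}$. For large $C_1$ we have $d^2\bar w/ds^2\le\frac c2\bar w^2$ and $\frac c2\bar w\ge C_0T^{-2}$. So $w-\bar w$ has no positive maximum, and it tends to $-\infty$ at both endpoints.
\end{proof}

Let $\mathcal H=\{g^*g:g\in K^\C\}=\exp(\ii\fk)$, with the metric $|\delta H|=|(g^*)^{-1}\delta H\,g^{-1}|$ and distance $d$. It is complete, simply connected and non-positively curved.

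For $v\in\fv_1$ put $V_v(g^*g)=|\Ad_gv|^2$. Along a geodesic $g^*e^{s\sigma}g$, the function $V_v$ is a non-negative combination of exponentials in $s$. So $V_v$ is convex, and $\log V_v$ is Lipschitz if $v\neq0$. In the frame $g$, its gradient is $[\Ad_gv,(\Ad_gv)^*]$.

A path $H$ in $\mathcal H$ has a horizontal lift $g$, with $g'=-\frac12Yg$ and $Y\in\ii\fk$. This lift is unique up to a constant in $K$. It gives a parallel frame in which $H'$ is $-Y$. With $X=\sqrt q\Ad_gv$, the system \eqref{eq:Nahm} is therefore equivalent to
\begin{equation}\label{eq:H}
\nabla_xH'=q\grad V_v(H).
\end{equation}
For an arbitrary path, put $\mathcal E(H)=|\nabla_xH'-q\grad V_v(H)|$. The following is Donaldson's inequality \cite{Don84}.

\begin{lemma}\label{lem:convex}
Any two paths satisfy $d(H_1,H_2)''\ge-\mathcal E(H_1)-\mathcal E(H_2)$ weakly.
\end{lemma}

\begin{proof}
The distance is convex on $\mathcal H\times\mathcal H$. So where $H_1\ne H_2$,
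\[
d(H_1,H_2)''\ge\langle\nabla_xH_2',T_2\rangle-\langle\nabla_xH_1',T_1\rangle,
\]
where $T_1,T_2$ are the unit tangents at the ends of the geodesic from $H_1$ to $H_2$. Convexity of $V_v$ gives $\langle\grad V_v(H_2),T_2\rangle\ge\langle\grad V_v(H_1),T_1\rangle$. At a point where $H_1=H_2$, the zero function is a lower barrier.
\end{proof}

Taking $v=0$ and comparing with a geodesic, we see that bounds on the position and acceleration of a path over an interval give a bound on its speed.

\begin{proposition}\label{prop:ray}
Let $(Y,X)$ be a nilpotent normal instanton, let $(g,v)$ be as in Proposition \ref{prop:slice}, and let $H=g^*g$. Then $Y$ has a limit $Y_\infty$, which is the mass, and
\begin{equation}\label{eq:apriori}
|X|\le C/x,\qquad|Y-Y_\infty|\le C/x,
\end{equation}
with $C$ independent of the instanton and the metric. There is a unique $\eta\in\ii\fk$ with $d(H,e^{-x\eta})=O(\log x)$ as $x\to\infty$. It is $K$-conjugate to $Y_\infty$, and $(v,\eta)\in\mathcal D_\kappa$.
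\end{proposition}

\begin{proof}
Fix $T>0$ and let $\widetilde X=X\exp\frac12\int_T^x(\gamma+\kappa)$. Then $2\widetilde X'=-(\ad Y-\kappa)\widetilde X$, so
\[
(|\widetilde X|^2)''=|(\ad Y-\kappa)\widetilde X|^2+\langle[X,X^*],[\widetilde X,\widetilde X^*]\rangle .
\]
On $[T/2,3T/2]$ the right side is at least $c|\widetilde X|^4$, by \eqref{eq:nilp} and Lemma \ref{lem:metric}(ii). Lemma \ref{lem:KO} gives $|X(T)|\le C/T$. Hence $|\nabla_xH'|=|Y'|\le C/x^2$, and \eqref{eq:apriori} follows.

Fix $x_0>0$, and consider the geodesic that agrees with $H$ at $x_0$ and at $x_1>x_0$. By Lemma \ref{lem:convex} with $v=0$, its distance from $H$ is at most $C\log(x/x_0)$ on $[x_0,x_1]$. Letting $x_1\to\infty$ along a subsequence, we get a ray $c_{x_0}$ with $d(H,c_{x_0})\le C\log(x/x_0)$. In particular, its initial velocity is within $C/x_0$ of $H'(x_0)$.

The distance between two such rays is convex and sublinear, hence bounded. So they are all at bounded distance from a single ray $e^{-x\eta}$. Asymptotic rays have $K$-conjugate velocities, so $Y(x_0)$ is within $C/x_0$ of $\Ad_K\eta$. Therefore $Y_\infty\in\Ad_K\eta$.

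Finally, $qV_v(H)=|X|^2\le C/x^2$. By Lemma \ref{lem:metric}(ii) and the Lipschitz bound, $V_v(e^{-x\eta})\le x^Ce^{-\kappa x}$ for large $x$. If $v_\nu$ are the components of $v$ in the eigenspaces of $\ad\eta$, then $V_v(e^{-x\eta})=\sum e^{-\nu x}|v_\nu|^2$. So $v_\nu=0$ for $\nu<\kappa$.
\end{proof}

\begin{theorem}\label{thm:bij}
For any ALC or AC metric, $A\mapsto(v,\eta)$ is a $K_\rho$-equivariant bijection from the nilpotent normal instantons in temporal gauge onto $\mathcal D_\kappa$.
\end{theorem}

\begin{proof}
Equivariance follows from the uniqueness in Propositions \ref{prop:slice} and \ref{prop:ray}.

\emph{Injectivity.} If two instantons have the same data, then $d(H_1,H_2)$ is convex, tends to $0$ as $x\to0$, and is $O(\log x)$ at infinity. So $H_1=H_2$. The normalisation at $0$ then gives $g_1=g_2$.

\emph{An approximate solution.} Let $(v,\eta)\in\mathcal D_\kappa$. We claim that there is $u\in\ii\fk$, of uniformly bounded norm and commuting with $\eta$, such that $v$ has only $\ad u$-eigenvalues at least $1$. If $\hn_1\ne0$, take $u=\Lambda/\hn_1$. If $\hn_1=0$, then $v$ is a nilpotent element of the parabolic subalgebra of $\fk_\C$ on which $\ad\eta\ge0$. It lies in the nilradical of a Borel subalgebra of this parabolic. That Borel subalgebra contains $\eta$, and we take $u$ to be half the sum of its positive coroots.

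Define
\[
H_0=x^{-\sh}\ \text{ on }(0,1],\qquad H_0=\exp\big(-x\eta-N(\log x)u\big)\ \text{ on }[2,\infty),
\]
and interpolate the logarithms with a fixed cutoff on $[1,2]$. Since $v-\se$ has $\sh$-weights at most $0$, we have $\Ad_{x^{-\sh/2}}v=\se/x+O(1)$ near $0$. Also $q=1+O(x^{1/2})$. Hence $\mathcal E(H_0)=O(x^{-3/2})$ near $0$.

On $[2,\infty)$ we have $|\nabla_xH_0'|=N|u|/x^2$ and $V_v(H_0)\le x^{-N}e^{-\kappa x}|v|^2$. By Lemma \ref{lem:metric}(ii), $\mathcal E(H_0)=O(x^{-2})$ there if $N$ is large. So the function
\[
b(x)=\int_0^\infty\min(x,s)\,\mathcal E(H_0)(s)\,ds
\]
is $O(x^{1/2})$ at $0$ and $O(\log x)$ at infinity, and $b''=-\mathcal E(H_0)$.

\emph{Existence.} On $[1/n,n]$, minimise $\int\frac12|H'|^2+qV_v(H)$ among paths that agree with $H_0$ at the endpoints. A minimiser $H_n$ exists because $V_v\ge0$, and it solves \eqref{eq:H}. By Lemma \ref{lem:convex}, $d(H_n,H_0)-b$ is convex. It is non-positive at the endpoints, so $d(H_n,H_0)\le b$.

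Thus the positions, accelerations and speeds of the $H_n$ are locally bounded. A subsequence converges to a solution $H$ on $(0,\infty)$ with
\begin{equation}\label{eq:close}
d(H,H_0)\le b .
\end{equation}

\emph{The pole.} For small $\varepsilon$, the path $H_\varepsilon(s)=\varepsilon^{\sh/2}H(\varepsilon s)\varepsilon^{\sh/2}$ is $O(\varepsilon^{1/2})$-close to $s^{-\sh}$ on $[\frac12,2]$. It solves \eqref{eq:H} with $q$ replaced by $q(\varepsilon s)=1+O(\varepsilon^{1/2})$, and with $v$ replaced by $\varepsilon\Ad_{\varepsilon^{-\sh/2}}v=\se+O(\varepsilon)$. In particular its speed is bounded.

The path $s^{-\sh}$ solves the same equation with $q=1$ and $v=\se$. So the matrix $D=H_\varepsilon-s^{-\sh}$ satisfies $|D|\le C\varepsilon^{1/2}$ and $|\partial_s^2D|\le C(|\partial_sD|+\varepsilon^{1/2})$. Interpolation gives $|\partial_sD|\le C\varepsilon^{1/2}$.

Therefore $p=(x^{\sh/2}Hx^{\sh/2})^{1/2}$ satisfies $|p-1|+x|p'|=O(x^{1/2})$. The lift $g_1=p\,x^{-\sh/2}$ of $H$ has $g_1'g_1^{-1}=-\sh/(2x)+O(x^{-1/2})$, whose skew-Hermitian part is integrable at $0$. Multiplying on the left by a path $1+O(x^{1/2})$ in $K$ makes this lift horizontal. The resulting $g$ satisfies $g\,x^{\sh/2}=1+O(x^{1/2})$, and the associated pair $(Y,X)$ satisfies \eqref{eq:pole}.

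By Proposition \ref{prop:pole} this pair is an instanton. By \eqref{eq:close} its data are $(v,\eta)$.
\end{proof}

Note that all constants in this construction depend only on bounds for $|v|$ and $|\eta|$ and on the constants of Lemma \ref{lem:metric}.

\begin{lemma}\label{lem:bounded}
Bounded normal instantons are nilpotent. A nilpotent normal instanton is always bounded in the ALC case. In the AC case it is bounded if and only if $\eta=0$.
\end{lemma}

\begin{proof}
For the first claim we may assume $\hn_1=0$, so the triple is $(-2,1,1)$. By \eqref{eq:Psi},
\[
\partial_t\tr\Psi_1^r=r(6/f-\epsilon_1)\tr\Psi_1^r\qquad(r\ge1).
\]
It suffices to show that $\int^\infty(6/f-\epsilon_1)\,dt=+\infty$. This is clear in the ALC case. In the AC case, \eqref{eq:metric} gives
\[
2\,\partial_t\log(f\epsilon_1)=(\epsilon_2+\epsilon_3)(1-f\epsilon_1/6)-3\epsilon_1 .
\]
Here $f\epsilon_1$ and the $t\epsilon_j$ have positive limits, so $t$ times the right side tends to $0$. Hence $\lim f\epsilon_1<6$, and the integral diverges.

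For the other claims, note that $a_1f\asymp x$ at infinity, so $\Psi_1=a_1fX$ is bounded by \eqref{eq:apriori}. Also $\xi=f^2(Y_\infty+O(1/x))$. The factor $f^2$ is bounded in the ALC case and comparable to $x$ in the AC case.
\end{proof}

\subsection{The ALC case}
We return to the full system \eqref{eq:xi}--\eqref{eq:Psi}.

\begin{proposition}\label{prop:fullbound}
On an ALC space whose principal orbit is not $N_{1,1}$, every instanton is bounded.
\end{proposition}

\begin{proof}
All $\hn_j$ are non-zero, so all $\Psi_j$ are nilpotent. Put
\[
w_j=2\Psi_j/a_j,\qquad b_j=[w_{j+1},w_{j+2}]^*,\qquad M_w=\textstyle\sum[w_j,w_j^*].
\]
On $\bigoplus\fv_j$, define operators $D=f^{-1}(3n_j+\ad\xi)$ and $\beta=\epsilon_j+\dot a_j/a_j$. By \eqref{eq:metric}, $\beta=O(t^{-1})$ and $\dot\beta=O(t^{-2})$ for large $t$. The equations give
\[
\dot w=-Dw-b-\beta w,\qquad\dot D=(\dot f/f)D-\tfrac12\ad M_w+O(t^{-2}).
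\]
The cubic $\operatorname{Re}\tr(w_1[w_2,w_3])=\frac13\langle w,b\rangle$ has gradient $b$. It is $K^\C$-invariant and $\sum n_j=0$, so $\langle Dw,b\rangle=0$. Differentiating twice, we find
\begin{align*}
\tfrac12\partial_t^2|w|^2&=\tfrac12|M_w|^2+2|Dw|^2+3|b|^2+O(t^{-1})|w|(|Dw|+|b|)+O(t^{-2})|w|^2\\
&\ge\tfrac12|M_w|^2+|b|^2-Ct^{-2}|w|^2 .
\end{align*}
The Jacobi identity gives $|M_w|^2+2|b|^2=\sum_{j,j'}|[w_j,w_{j'}^*]|^2$, which is at least $c|w|^4$ by \eqref{eq:nilp}. Lemma \ref{lem:KO} yields $|w|\le C/t$, so the $\Psi_j$ are bounded. The right side of \eqref{eq:xi} is then $O(t^{-2})$, so $\xi$ is bounded.
\end{proof}

\begin{proposition}\label{prop:nonres}
On an ALC space, a bounded instanton has a mass. If the mass is non-resonant, the instanton is normal.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:xi} is $O(t^{-2})$, so the mass $\eta$ exists.

Let $W=\operatorname{Re}\tr(\Psi_1[\Psi_2,\Psi_3])$. When we differentiate $W$ using \eqref{eq:Psi}, the terms containing $3n_j+\ad\xi$ cancel. With \eqref{eq:eps} we obtain the monotonicity formula
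\begin{equation}\label{eq:mono}
\partial_t\big((a_1a_2a_3f)^2W\big)=-(a_1a_2a_3f)^2\sum_j\epsilon_j|B_j|^2 .
\end{equation}
The quantity $(a_1a_2a_3f)^2W$ vanishes at $t=0$. We shall show that $W$ decays exponentially. Then \eqref{eq:mono} forces $B_j\equiv0$, and Proposition \ref{prop:normal} completes the proof.

Let $D_\infty=3n_j/\ell+\ell\ad\eta$ on $\bigoplus\fv_j$. Split $\Psi=\Psi^0+\Psi^\perp$ along $\ker D_\infty$ and its orthogonal complement. Split $\xi=\xi^0+\xi^\perp$ in the same way along $\ker\ad\eta$. Put $S(t)=\sup_{s\ge t}|\Psi^\perp(s)|$.

The elements $\Lambda$ and $[\Psi_j^0,(\Psi_j^0)^*]$ commute with $\eta$. Integrating \eqref{eq:xi} from infinity therefore gives $|\xi^\perp|\le CS/t$. Moreover, $[\xi^0,\Psi_j^0]$ and $[\Psi^0_{j+1},\Psi^0_{j+2}]^*$ lie in $\ker D_\infty$. So \eqref{eq:Psi} gives
\[
|\dot\Psi^\perp+D_\infty\Psi^\perp|\le o(1)\,S(t).
\]
Let $\delta>0$ be a lower bound for the moduli of the non-zero eigenvalues of $D_\infty$. Integrate the components with positive eigenvalues from $t$, and those with negative eigenvalues from infinity. This gives
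\[
|\Psi^\perp(s)|\le\big(e^{-\delta(s-t)}+o(1)\big)S(t)\qquad(s\ge t,\ t\to\infty).
\]
Hence $S(t+T)\le\frac12S(t)$ for some fixed $T$ and all large $t$, so $\Psi^\perp$ decays exponentially. Non-resonance means that the cubic vanishes on $\ker D_\infty$. Therefore $W=O(|\Psi^\perp|)$.
\end{proof}

\section{The moduli spaces of \texorpdfstring{$\Spin(7)$}{Spin(7)}-instantons}

\begin{proposition}\label{prop:cont}
Consider a convergent sequence of metrics, with ALC or AC limit. Let $A_n$ and $A$ be nilpotent normal instantons in temporal gauge for these metrics and for their limit, with data $(v_n,\eta_n)$ and $(v,\eta)$. Then $A_n\to A$ in $C^\infty_{\rm loc}(M)$ if and only if $(v_n,\eta_n)\to(v,\eta)$.
\end{proposition}

\begin{proof}
Suppose that the data are bounded. By Lemma \ref{lem:metric}(iv), the estimates in the proof of Theorem \ref{thm:bij} are uniform. By Proposition \ref{prop:pole}, so are the derivative bounds at the singular orbit. Hence every subsequence has a further subsequence along which both the data and the instantons converge. The estimates $g_nx^{\sh/2}=1+O(x^{1/2})$ and $d(H_n,e^{-x\eta_n})=O(\log x)$ pass to the limit. So the limiting instanton has the limiting data.

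If the data converge, injectivity in Theorem \ref{thm:bij} now gives $A_n\to A$. Conversely, let $A_n\to A$. Then \eqref{eq:pole} holds uniformly, so the $v_n$ are bounded by Proposition \ref{prop:slice}. Also $|\eta_n|\le|Y_n(1)|+C$ by \eqref{eq:apriori}. By the first paragraph, every limit point of the data is $(v,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ALC}]
Parts (i) and (ii) are Propositions \ref{prop:fullbound}, \ref{prop:nonres} and \ref{prop:normal}. Part (iii) follows from Proposition \ref{prop:ray}, Theorem \ref{thm:bij}, Lemma \ref{lem:bounded} and Proposition \ref{prop:cont}.

For (iv), Lemma \ref{lem:metric}(iii) allows us to take $N=0$ in the definition of $H_0$. Then $\mathcal E(H_0)=O(x^{-5})$ at infinity, so $b$ is bounded. By \eqref{eq:close}, $V_v(H)\asymp e^{-\nu x}$, and therefore
\[
|\Psi_1|=a_1f\sqrt{qV_v(H)}=x^{-2+o(1)}e^{-(\nu-\kappa)x/2},\qquad x\sim2\ell t .
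\]
On the principal part, the abelian solution with the same mass is $\xi^{\rm ab}=f^2(Y_\infty-R\Lambda)$. It satisfies $|\xi-\xi^{\rm ab}|\le C\int_x^\infty|X|^2$, which decays exponentially if $\nu>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
By Theorem \ref{thm:bij} and Lemma \ref{lem:bounded}, the bounded normal instantons correspond to $\mathcal S\times\{0\}\subset\mathcal D_0$. Propositions \ref{prop:normal} and \ref{prop:cont} give the statements on normality and convergence. Given $v\in\mathcal S$, choose $u$ for $(v,0)$ as in the proof of Theorem \ref{thm:bij}. Then $(v,\kappa_nu)\in\mathcal D_{\kappa_n}$, and these data converge to $(v,0)$ by Lemma \ref{lem:metric}(iv).
\end{proof}

\begin{remark}\label{rmk:sharp}
Normality fails in general. For $G=\SU(3)$ and the tautological $\rho$, the form $\Sigma$ is a bounded flat connection with all $\Psi_j\neq0$. A non-flat example is the Levi-Civita connection, with $G=\Spin(7)$. Its coefficients $\Psi_2$ and $\Psi_3$ contain the principal curvatures of the orbits in those directions, and these do not vanish identically.
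\end{remark}

\begin{remark}
If $\se=0$ and $\hn_1\ne0$, the moduli space of bounded instantons on the AC metric is $\fv_1/K$. For another example, let $G$ be semisimple and let $\rho$ be the principal $\SU(2)$ on $M^0_{1,0}$. Then $\fv_2=0$, $\fk$ is a Cartan subalgebra and $\mathcal S=\{\se\}$. So the mass identifies the space of all instantons on an ALC metric with the closed Weyl chamber, and the AC metric carries exactly one bounded instanton.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:SO3}]
For $\SO(3)$ there are no resonant masses, so all bounded instantons are normal in the ALC case.

If $[\se,\fv_2]\ne0$, then $\se\neq0$ and $\Lambda=\frac12\hn_1\sh$, and $\fv_2$ contains $\sh$ or $\se^*$. Hence $\hn_2=0$ or $\hn_3=0$, so the bundle is $Q_3\to M^1_{1,1}$. The AC metric on this space is the Calabi metric, which is treated in Section \ref{sec:Calabi}. In every other case all instantons are normal.

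A normal instanton with $v=0$ is abelian. If $v\ne0$ is nilpotent, the curvature has the components $\Psi_1$ and $\Psi_1^*$, which generate $\mathfrak{sl}_2$. So the instanton is irreducible.

If $\se\neq0$, then $\mathcal S=\{\se\}$. In the ALC case, $(\se,\eta)\in\mathcal D_\kappa$ exactly when $\eta=\frac12\sm\sh$ with $\sm\ge\kappa$. (If $\hn_1=0$, this uses $\kappa>0$.) If $\se=0$, then $\mathcal S\ne\{0\}$ only for $P_{\widehat i}$. There $K_\rho=K$, and a pair $(v,\eta)$ with $v\neq0$ is determined up to $K$ by $|v|>0$ and by the eigenvalue $\sm\ge\kappa$ of $\ad\eta$ on $v$. Theorems \ref{thm:ALC} and \ref{thm:AC} now give the table.
\end{proof}

\section{The exceptional case \texorpdfstring{$M^0_{1,0}$}{M010}}

Lehmann's metrics are normalised by $a_2(0)=a_3(0)=1$ and $f(0)=\mu$. On $Q_2$ we have $\fv_2=\fv_3=0$. Writing $\xi=-\frac12\zeta\sh$ and $\Psi_1=\frac12\psi\se$, the equations become
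\begin{equation}\label{eq:S5}
\partial_t\Big(\frac\zeta{f^2}\Big)=\frac1f\Big(\frac{\psi^2-4}{a_1^2}+\frac2{a_2^2}+\frac2{a_3^2}\Big),\qquad\dot\psi=\Big(\frac\zeta f-\epsilon_1\Big)\psi .
\end{equation}
This is the system of \cite[\S8]{CS26}, where $\zeta$ is called $\xi$ and $f$ has the opposite sign. It is shown there that the solutions regular at $t=0$ form a family $\Omega(\lambda)$, uniquely determined by $\lambda\in\R$, with
\[
\zeta=\lambda t+O(t^3),\qquad\psi=2+(\lambda/\mu-4)t^2+O(t^4).
\]
As also noted there, the system is cooperative. So $\zeta$ and $\psi$ increase with $\lambda$ wherever they are defined.

\begin{proof}[Proof of Theorem \ref{thm:S5}]
Here $\kappa=0$ and $\mathcal D_0=\{(\se,\frac12\sm\sh):\sm\ge0\}$. By Theorem \ref{thm:bij}, for each $\mu\in(0,\mu^*]$ and $\sm\ge0$ there is exactly one global solution with $\lim\zeta/f^2=-\sm$, and there are no other global solutions. This solution is $\Omega(\lambda)$ with $\lambda=\lambda(\sm,\mu)=\dot\zeta(0)$. By Proposition \ref{prop:cont}, $\lambda$ is continuous on $[0,\infty)\times(0,\mu^*]$.

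Fix $\mu$. Since $\lambda$ determines the solution, $\lambda(\cdot,\mu)$ is injective. It is decreasing by the ordering. Suppose that it is bounded below by $\lambda_0$, and choose $t_0>0$ in the domain of $\Omega(\lambda_0)$. Then $\zeta(t_0)$ is bounded below independently of $\sm$. But \eqref{eq:apriori} gives $\zeta(t_0)/f(t_0)^2\le C(t_0)-\sm$, a contradiction.

Hence $\lambda(\cdot,\mu)$ is a homeomorphism onto $(-\infty,\lambda^*_\mu]$, where $\lambda^*_\mu=\lambda(0,\mu)$ is continuous on $(0,\mu^*]$. The statements on boundedness follow from Lemma \ref{lem:bounded}.
\end{proof}

\section{The Calabi case}\label{sec:Calabi}

It remains to treat $Q_3\to T^*\C P^2$ with the Calabi metric. Here $(n_1,n_2,n_3)=(-1,2,-1)$. Put $u=a_1^2$, $\sigma=u(u+1)$ and $s=2u+1$. The metric is
\[
a_2^2=s,\qquad a_3^2=u+1,\qquad f=3\dot u=6\sqrt{\sigma/s}.
\]
In this section a prime denotes $d/du$.

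We have $\Lambda=-\frac32\sh$, and $K_\rho$ is trivial. Write $\xi=\frac32z\sh$, $\Psi_1=\psi_1\se$, $\Psi_2=\frac14c\,\sh$ and $\Psi_3=\psi_3\se^*$, with $z$ real and the other functions complex. Then $z(0)=\psi_1(0)=1$, and \eqref{eq:xi}--\eqref{eq:Psi} become
\begin{equation}\label{eq:Cal}
\begin{aligned}
z'&=-\frac{4|\psi_1|^2-3-z}u-\frac{3-z-4|\psi_3|^2}{u+1}-\frac{2z}s,\\
c'&=\frac s\sigma\Big(4\bar\psi_1\bar\psi_3-\frac32c\Big),\\
\psi_1'&=\frac{s(1-z)}{4\sigma}\psi_1-\frac{2\psi_1-\bar c\bar\psi_3}{2(u+1)},\\
\psi_3'&=\frac{s(1+z)}{4\sigma}\psi_3-\frac{2\psi_3-\bar c\bar\psi_1}{2u}.
\end{aligned}
\end{equation}

\begin{proposition}
There is $\beta_*\in(0,\infty)$ such that $A\mapsto\dot\psi_3(0)$ is a homeomorphism from the moduli space of bounded instantons on $Q_3$ onto the closed disc of radius $\beta_*$ in $\C$.
\end{proposition}

\begin{proof}
\emph{Reduction to one equation.} Put $m=sz$, $p=\sqrt{u+1}\,\psi_1$, $r=\sqrt u\,\psi_3$ and $w=\sigma^{3/2}c$. From \eqref{eq:Cal},
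\begin{gather*}
\frac{dm}{d\sigma}=\frac{m+3-4(|p|^2-|r|^2)}\sigma,\\
\frac{d^2m}{d\sigma^2}=\frac{2(m-1)}{s\sigma}\Big(\frac{|\psi_1|^2}u+\frac{|\psi_3|^2}{u+1}\Big).
\end{gather*}
So $|m-1|$ is a convex function of $\sigma$ that vanishes at $0$. For a bounded instanton it is $O(\sigma^{1/2})$ at infinity. Hence $m\equiv1$ and $|p|^2-|r|^2\equiv1$. The remaining equations are
\[
p'=\frac{\bar w\bar r}{2\sigma^2},\qquad r'=\frac{\bar w\bar p}{2\sigma^2},\qquad w'=4s\,\bar p\bar r .
\]
Either $r\equiv w\equiv0$, or $r$ and $w$ never vanish together for $u>0$. In the second case $(prw)'$ is real and positive, so $prw>0$ and the arguments of $p$, $r$ and $w$ are constant. In both cases
\[
p=\cosh\vartheta,\qquad r=e^{\ii\varphi}\sinh\vartheta,\qquad w=2e^{-\ii\varphi}\sigma^2\vartheta',
\]
where $\varphi$ is constant and $\vartheta\ge0$ solves
\begin{equation}\label{eq:sinh}
\sigma^2\vartheta'=\int_0^us\sinh2\vartheta\,du,\qquad\vartheta(0)=0 .
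\end{equation}

The equation $(\sigma^2\vartheta')'=s\sinh2\vartheta$ has a regular singular point at $u=0$, with exponents $1$ and $-2$. So the non-negative solutions of \eqref{eq:sinh} form a continuous family $\vartheta_\beta=\beta u+O(u^2)$, $\beta\ge0$, smooth up to $u=0$. By \eqref{eq:sinh} they increase with $u$ and with $\beta$, and $\vartheta_\beta/\beta$ is non-decreasing in $\beta$.

Conversely, $\beta$ and $\varphi$ define a local solution of \eqref{eq:Cal} with $z=1/s$. It has $z-1$ and $\psi_1-1$ of order $t^2$, and $\psi_3$ and $c$ of order $t$, with the corresponding derivative bounds. It is therefore smooth by Lemma \ref{lem:reg}. Moreover $\dot\psi_3(0)=\beta e^{\ii\varphi}$.

\emph{Global solutions.} The set $I$ of $\beta$ for which $\vartheta_\beta$ exists on $[0,\infty)$ is an interval containing $0$. While $\vartheta\le1$, \eqref{eq:sinh} gives $\vartheta'\le4\vartheta/\sigma$, so $\vartheta\le16\,\vartheta(1)$ for $u\ge1$. Hence $I$ contains all small $\beta$.

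For $\beta\in I$, use the variable $\tau=\int_u^\infty\sigma^{-2}du$, which is comparable to $u^{-3}$ for $u\ge1$. The function $\Xi=\cosh2\vartheta-1$ satisfies $d^2\Xi/d\tau^2\ge2s\sigma^2\Xi^2$. Lemma \ref{lem:KO} gives
\[
\cosh2\vartheta\le Cu\qquad(u\ge1),
\]
uniformly in $\beta\in I$. This bound and the monotonicity of $\vartheta_\beta/\beta$ show that $I$ is bounded. With continuous dependence on $\beta$, the bound also shows that $I$ is closed. So $I=[0,\beta_*]$.

The same bound shows that $\psi_1$ and $\psi_3$ are bounded, and by \eqref{eq:sinh} so is $|c|=2\sigma^{1/2}\vartheta'$. Thus the bounded instantons correspond bijectively to the points $\beta e^{\ii\varphi}$ with $\beta\le\beta_*$. They depend continuously on this point, by the bounds in Lemma \ref{lem:reg}. Since the disc is compact, the correspondence is a homeomorphism.
\end{proof}

These instantons are irreducible, because their curvature at the singular orbit has the components $\se$ and $\se^*$. This completes the proof of Theorem \ref{thm:SO3}.

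\begin{remark}\label{rmk:correction}
The centre of the disc is the normal instanton. It is the $\operatorname{Sp}(2)$-instanton found in \cite{AMW25}; see \cite[App.~A.2]{CS26}. In \cite[\S4.1]{CS26} it is stated that all smooth solutions on this bundle are normal in our sense. The difference comes from the terms $B_j^*$ in \eqref{eq:Psi}. In the system printed there, the corresponding couplings have opposite signs, which makes the relevant eigenvalues at the singular orbit non-real. In \eqref{eq:Cal} the exponents of $(\psi_3,c)$ in $t$ are $1$ and $-5$, and the exponent $1$ gives the new solutions. For the ALC metrics on this space, Theorem \ref{thm:ALC} shows that no non-normal solution is bounded, so the description of the bounded instantons in \cite{CS26} is unaffected there.
\end{remark}

\end{document}
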